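\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\e}{\epsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Cycle indices by counting quadratic forms]{Cycle indices for even characteristic orthogonal groups by counting quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formulas of Fulman, Saxl and Tiep for the cycle indices of $O^{\pm}_{2n}(q)$, $q$ even. The quadratic forms preserved by a given matrix make up a vector space, on which we put explicit coordinates. Nondegeneracy becomes the invertibility of certain matrices with independent entries, and one exchange of summation in a Gauss sum separates the two types of form. Neither representation theory nor the conjugacy classes of the orthogonal and symplectic groups are used.
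\end{abstract}

\maketitle

\section{Introduction}

If $a_i(\sigma)$ is the number of cycles of length $i$ in a permutation $\sigma$, then P\'olya's cycle index \cite{Po} satisfies
\[ \sum_{n \geq 0} \frac{u^n}{n!} \sum_{\sigma \in S_n} \prod_i x_i^{a_i(\sigma)} = \prod_{i \geq 1} \exp(x_iu^i/i). \]
This factorization reduces many questions about random permutations to the extraction of a coefficient. For matrix groups the rational canonical form takes the place of the cycle type. Analogous products are due to Kung \cite{Ku} and Stong \cite{St} for the general linear groups, and to Fulman \cite{F} for the unitary groups and for the symplectic and orthogonal groups of odd characteristic. See \cite{FNP}, \cite{An} for applications.

In characteristic two, the class sizes given by Wall \cite{Wa} are hard to add up over the unipotent classes with a given Jordan form. Fulman and Guralnick \cite{FG} avoided this for the symplectic groups by using characters of the general linear group and Hall--Littlewood polynomials. The orthogonal groups were settled by Fulman, Saxl and Tiep \cite{FST}, who computed the sum and the difference of the cycle indices of $O^+_{2n}(q)$ and $O^-_{2n}(q)$. Their formula for the sum rests on \cite{FG}. For the difference they prove a branching rule for linear-Weil characters by means of a dual pair, and they refine the classification of unipotent classes due to Liebeck and Seitz \cite{LS}. Eigenvalues other than $1$ are handled by quoting \cite{Wa}. We know of no other proof.

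Our aim is to prove the same theorem, for all even $q$ and all rational canonical forms, by a direct count. We fix a matrix $g$ and choose a $g$-invariant quadratic form $Q$ uniformly at random, degenerate forms included. The sum of the two cycle indices is governed by the probability that $Q$ is nondegenerate, and the difference by the average of its type. Up to a power of $q$, the type is the Gauss sum $\sum_x \psi(Q(x))$. Since $Q(x)$ is linear in $Q$, summing first over $Q$ cancels every $x$ outside one explicit subspace, and on that subspace the sum is trivial to evaluate. This step, Proposition \ref{sign}, replaces the character theory and the classification of classes. Beyond linear algebra we quote only the order of a centralizer in $GL_n(q)$ and the classification of nondegenerate quadratic and Hermitian forms over a finite field.

Several ingredients are old. Lemma \ref{orbit} is the formula for a permutation character, which is also the starting point of \cite{FST}. The forms $\beta_k$ of Lemma \ref{test} and the primary decomposition of Section \ref{other} belong to the classical theory of isometries \cite{Sp}, \cite{Wa}, \cite{Mi}. In characteristic two the diagonal of $\beta_k$ is a familiar invariant; see \cite{He} and \cite[\S2]{Lu}. Counting perfect pairings through diagonal blocks over the residue field is standard for finite abelian groups, as in \cite{Wo}. The Gauss sum formula for the type is classical, and a related sum is implicit in \cite[Lemma 2.1]{FST}. Finally, de Seguins Pazzis \cite{dSP} determined when a given matrix preserves at least one form of a given type.

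Section \ref{count} sets up the count and carries it out for unipotent matrices. Section \ref{other} treats the remaining eigenvalues with the same coordinates. Section \ref{cycleindex} assembles the cycle index.

\section{Counting invariant quadratic forms} \label{count}

\subsection{From matrices to forms}
Throughout, $q$ is a power of $2$ and $\F=\F_q$. A quadratic form $Q$ on an $\F$-space $V$ is \emph{nondegenerate} if its polar form $\beta(x,y)=Q(x+y)+Q(x)+Q(y)$ is. Such a form is an orthogonal sum of hyperbolic and anisotropic planes. In dimension $2n>0$ there are two $GL(V)$-orbits of nondegenerate forms, with stabilizers $O^{\pm}_{2n}(q)$ \cite{Ta}. We write $\e(Q)=\pm 1$ for the type, and put $\e(Q)=0$ if $Q$ is degenerate. The form on the zero space has type $+1$, and $\e$ is multiplicative on orthogonal sums.

Let $\psi(c)=(-1)^{\Tr_{\F/\F_2}(c)}$. For nondegenerate $Q$,
\begin{equation} \label{gauss}
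\sum_{x \in V} \psi(Q(x)) = \e(Q)\,|V|^{1/2}.
\end{equation}
Indeed, both sides are multiplicative, and the sum is $q$ for a hyperbolic plane. An anisotropic plane takes each nonzero value $q+1$ times, so there the sum is $1-(q+1)=-q$.

Let $R=\F[z,z^{-1}]$. A finite-dimensional space $V$ with an element $g \in GL(V)$ is an $R$-module on which $z$ acts as $g$, and $\Aut V$ is the centralizer of $g$. Let $\QC(V)$ be the vector space of all $g$-invariant quadratic forms, and set
\[ \Sigma(V)=\frac{1}{|\Aut V|}\sum_{Q \in \QC(V)} |\e(Q)|, \qquad
\Delta(V)=\frac{1}{|\Aut V|}\sum_{Q \in \QC(V)} \e(Q). \]

\begin{lemma} \label{orbit}
Suppose that $\dim V=2n>0$, and let $p^{\pm}$ be the proportion of elements of $O^{\pm}_{2n}(q)$ with the same rational canonical form as $g$. Then $p^++p^-=\Sigma(V)$ and $p^+-p^-=\Delta(V)$.
\end{lemma}

\begin{proof}
Let $N^{\pm}$ be the number of $g$-invariant forms of type $\pm$. Count the pairs $(h,Q)$ in which $h$ is conjugate to $g$ in $GL(V)$ and $Q$ is an $h$-invariant form of type $\pm$. Choosing $h$ first gives $N^{\pm}|GL(V)|/|\Aut V|$, and choosing $Q$ first gives $p^{\pm}|GL(V)|$.
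\end{proof}

For a partition $\lambda=(\lambda_1 \geq \lambda_2 \geq \cdots)$ we write $|\lambda|$ for its size, $\lambda'$ for its dual, $l(\lambda)$ for the number of parts, $o(\lambda)$ for the number of odd parts, and $m_i=m_i(\lambda)$ for the number of parts equal to $i$. Put $n(\lambda)=\sum_{a<b}\lambda_b=\sum_i \binom{\lambda_i'}{2}$. Then
\begin{equation} \label{squares}
\sum_i (\lambda_i')^2=\sum_{a,b}\min(\lambda_a,\lambda_b)=2n(\lambda)+|\lambda|=\sum_i im_i^2+2\sum_{h<i}hm_hm_i.
\end{equation}

The letter $\phi$ always denotes a monic irreducible polynomial over $\F$ other than $z$. The \emph{$\phi$-primary module of type $\lambda$} is $V=\bigoplus_{a=1}^{l(\lambda)} R/(\phi^{\lambda_a})$. With $r=q^{\deg\phi}$, it satisfies \cite[Chapter II, (1.6)]{Mac}
\begin{equation} \label{aut}
|\Aut V|=r^{\sum_i(\lambda_i')^2}\prod_i\prod_{j=1}^{m_i}(1-r^{-j}).
\end{equation}

\subsection{Coordinates on $\QC(V)$}
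Let $x \mapsto \bar x$ be the $\F$-algebra involution of $R$ with $\bar z=z^{-1}$, and put
\[ T(x)=x+\bar x, \qquad t=z+1, \qquad w=z+z^{-1}=t\bar t=z^{-1}t^2. \]
The fixed ring $R_0$ of the involution has basis $1$, $z^j+z^{-j}$ $(j \geq 1)$, and equals $\F[w]$. The map $T$ is $R_0$-linear, $R=R_0+R_0t$, $T(1)=0$ and $T(t)=w$. Hence
\begin{equation} \label{trace}
T(R)=T(tR)=wR_0.
\end{equation}

Let $\phi^*(z)=\phi(0)^{-1}z^{\deg\phi}\phi(z^{-1})$, so that $\bar\phi R=\phi^*R$. For the rest of this subsection, $\phi=\phi^*$ and $V$ is $\phi$-primary of type $\lambda$. Then $\phi(0)^2=1$, so $\phi(0)=1$ and $\phi$ is palindromic. A palindromic polynomial of odd degree vanishes at $1$, so either $\phi=z-1$ or $\phi$ has even degree $2d$. We choose a generator $\pi$ of $\phi R$ and ideals $I_k$ of $R_0$, for $k \geq 1$, as follows:
\[ \begin{array}{lll}
\pi=t, & I_k=w^{\lfloor k/2\rfloor+1}R_0 & \text{if } \phi=z-1, \\[2pt]
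\pi=z^{-d}\phi, & I_k=\pi^kR_0 & \text{otherwise.}
\end{array} \]
In the second case $\pi$ lies in $R_0$, has degree $d$ in $w$, and is prime to $w$ because $\phi(1) \neq 0$.

\begin{lemma} \label{coord}
The invariant quadratic forms on $V$ are exactly the functions
\begin{equation} \label{form}
Q(x)=\sum_a f_a(x_a\bar x_a)+\sum_{a<b}f_{ab}(x_a\bar x_b),
\end{equation}
where $f_a$ and $f_{ab}$ are arbitrary $\F$-linear functionals on $R_0/I_{\lambda_a}$ and $R/(\pi^{\lambda_b})$ respectively. These functionals are uniquely determined by $Q$.
\end{lemma}

\begin{proof}
An invariant quadratic form on a direct sum amounts to an invariant quadratic form on each summand together with an invariant pairing between each two summands.

An invariant pairing $\gamma$ on $R \times R$ has $\gamma(z^i,z^j)=\gamma(z^{i-j},1)$. So $\gamma(x,y)=f(x\bar y)$ for a unique functional $f$ on $R$, and every $f$ occurs. For $a<b$, the pairing descends to $R/(\pi^{\lambda_a}) \times R/(\pi^{\lambda_b})$ if and only if $f$ kills $\pi^{\lambda_b}R$.

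Next let $Q$ be an invariant quadratic form on $R$, with polar form $\beta$. For $x=\sum c_iz^i$ we have
\begin{align*}
Q(x)&=\sum_i c_i^2\,Q(1)+\sum_{i<j}c_ic_j\,\beta(z^{j-i},1), \\
x\bar x&=\sum_i c_i^2+\sum_{i<j}c_ic_j\,(z^{j-i}+z^{i-j}).
\end{align*}
Thus $Q(x)=f(x\bar x)$ for a functional $f$ on $R_0$, and every $f$ occurs. The elements $x\bar x$ span $R_0$ (take $x=1$ and $x=1+z^j$), so $f$ is unique. Now
\[ Q(x+\pi^ky)-Q(x)=f\big(T(\pi^ky\bar x)\big)+f\big((\pi\bar\pi)^ky\bar y\big). \]
So $Q$ descends to $R/(\pi^k)$ if and only if $f$ kills $T(\pi^kR)+(\pi\bar\pi)^kR_0$. It remains to identify this ideal with $I_k$.

If $\pi=t$, then $t^kR$ is $w^{\lfloor k/2\rfloor}R$ or $w^{\lfloor k/2\rfloor}tR$. By \eqref{trace}, $T(t^kR)=I_k$, and this contains $(t\bar t)^k=w^k$. Otherwise \eqref{trace} shows that the ideal is $\pi^kwR_0+\pi^{2k}R_0=I_k$.
\end{proof}

The polar form of \eqref{form} is
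\begin{equation} \label{polar}
\beta(x,y)=\sum_a f_a\big(T(x_a\bar y_a)\big)+\sum_{a<b}f_{ab}(x_a\bar y_b+y_a\bar x_b).
\end{equation}
Like every invariant bilinear form, it satisfies $\beta(cx,y)=\beta(x,\bar cy)$ for $c \in R$. Let $V_k$ be the sum of those summands of $V$ for which $\lambda_a=k$. Then
\[ \beta_k(x,y)=\beta(\pi^{k-1}x,y) \]
is a well-defined bilinear form on $V_k/\pi V_k$.

\begin{lemma} \label{test}
The form $\beta$ is nondegenerate if and only if every $\beta_k$ is.
\end{lemma}

\begin{proof}
The radical of $\beta$ is a submodule, so if it is nonzero then it meets $\ker\pi=\bigoplus_k\pi^{k-1}V_k$ nontrivially. Also $\ker\pi$ is orthogonal to $\pi V$. Hence $\beta$ is nondegenerate if and only if it pairs $\ker\pi$ perfectly with the space $V/\pi V=\bigoplus_k V_k/\pi V_k$, which has the same dimension. Since $\pi^{k-1}V_k$ is orthogonal to $V_j$ for $j<k$, the matrix of this pairing is block triangular, and its diagonal blocks are the matrices of the $\beta_k$.
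\end{proof}

\subsection{Unipotent elements}
For the rest of Section \ref{count}, $V$ is $(z-1)$-primary of type $\lambda$. Since $\sum_a(\lfloor\lambda_a/2\rfloor+1)=(|\lambda|-o(\lambda))/2+l(\lambda)$, Lemma \ref{coord} gives
\begin{equation} \label{size}
|\QC(V)|=q^{\,n(\lambda)+(|\lambda|-o(\lambda))/2+l(\lambda)}.
\end{equation}
Let $M_k=M_k(Q)$ be the $m_k \times m_k$ matrix of $\beta_k$ with respect to the standard generators of $V_k$. Its rows and columns are indexed by those $a$ with $\lambda_a=k$.

\begin{lemma} \label{entries}
For $a<b$, the $(a,b)$ and $(b,a)$ entries of $M_k$ both equal $f_{ab}(t^{k-1})$. The $(a,a)$ entry is $0$ if $k$ is odd, and $f_a(w^{k/2})$ if $k$ is even.

Consequently, for $Q$ uniform in $\QC(V)$ the $M_k$ are independent, and $M_k$ is a uniform alternating matrix for $k$ odd and a uniform symmetric matrix for $k$ even.
\end{lemma}

\begin{proof}
By \eqref{polar}, the three entries are $f_{ab}(t^{k-1})$, $f_{ab}(\bar t^{\,k-1})$ and $f_a(T(t^{k-1}))$. Both $f_{ab}$ and $f_a \circ T$ kill $t^kR$, and $z \equiv 1 \pmod t$. Modulo $t^k$ we have $\bar t^{\,k-1} \equiv t^{k-1}$, and $t^{k-1}$ is congruent to $w^{(k-1)/2}$ for $k$ odd and to $w^{k/2-1}t$ for $k$ even. Now use $T(1)=0$ and $T(t)=w$. The last assertion holds because the listed entries are nonzero linear functions of different functionals in \eqref{form}.
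\end{proof}

The next lemma is classical \cite{MW}; we recall its proof. Put
\[ \theta(m)=\prod_{j=1}^{\lceil m/2\rceil}(1-q^{1-2j}). \]

\begin{lemma} \label{invert}
A uniform symmetric $m \times m$ matrix over $\F$ is invertible with probability $\theta(m)$. A uniform alternating one is invertible with probability $\theta(m)$ if $m$ is even, and $0$ if $m$ is odd.
\end{lemma}

\begin{proof}
Call the two probabilities $s_m$ and $s'_m$. The cases $m \leq 1$ are clear, so let $m \geq 2$ and condition on the first row. If the corner entry of a symmetric matrix is nonzero, its Schur complement is uniform symmetric of size $m-1$. In either family, if the corner is zero but the row is not, a congruence depending only on that row turns it into $(0,1,0,\dots,0)$. Invertibility is then decided by the last $m-2$ rows and columns, which are still uniform. Hence
\[ s_m=(1-q^{-1})s_{m-1}+q^{-1}(1-q^{1-m})s_{m-2}, \qquad s'_m=(1-q^{1-m})s'_{m-2}, \]
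and the result follows by induction.
\end{proof}

\subsection{The signed count}
We now come to the main step.

\begin{prop} \label{sign}
Let $N$ be the number of $Q \in \QC(V)$ for which every $M_k(Q)$ is invertible and has zero diagonal. Then
\[ \sum_{Q \in \QC(V)}\e(Q)=q^{-o(\lambda)/2}N. \]
\end{prop}

\begin{proof}
Let $\NC$ be the set of nondegenerate forms in $\QC(V)$. Put $h_a=\lceil\lambda_a/2\rceil$ and
\[ Z=\{x \in V : t^{h_a} \text{ divides } x_a \text{ for all } a\}, \qquad |Z|=q^{(|\lambda|-o(\lambda))/2}. \]
We evaluate $\sum_{Q \in \NC}\sum_{x \in V}\psi(Q(x))$. For $y \in R$ and $j \geq 0$ we shall use
\begin{equation} \label{norm}
(t^jy)\,\overline{(t^jy)}=w^jy\bar y \equiv y(1)^2w^j \pmod{w^{j+1}R_0}.
\end{equation}

1) Fix $x \notin Z$. Then $x_a=t^jy$ with $y(1) \neq 0$, for some $a$ and some $j<\lambda_a/2$. By Lemma \ref{coord},
\[ Q'(v)=\text{the coefficient of $w^j$ in } v_a\bar v_a \]
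defines an element of $\QC(V)$. Since $j<\lambda_a/2$, all the matrices $M_k(Q')$ vanish by Lemma \ref{entries}. So by Lemma \ref{test}, translation by any scalar multiple $cQ'$ permutes $\NC$. By \eqref{norm} we have $Q'(x)=y(1)^2 \neq 0$, so we can choose $c$ with $\psi(cQ'(x))=-1$. This translation changes the sign of $\psi(Q(x))$ for every $Q$. Therefore
\[ \sum_{Q \in \NC}\psi(Q(x))=0. \]

2) Now let $x \in Z$, and write $x_a=t^{h_a}y_a$. The terms $f_{ab}(x_a\bar x_b)$ of \eqref{form} vanish, because $h_a+h_b \geq \lambda_b$. If $\lambda_a$ is odd then $x_a\bar x_a \in w^{h_a}R_0=I_{\lambda_a}$, so $f_a(x_a\bar x_a)=0$ as well. By \eqref{norm}, what is left is
\[ Q(x)=\sum_{a:\ \lambda_a \text{ even}} f_a(w^{\lambda_a/2})\,y_a(1)^2. \]
The $y_a(1)$ appearing here are independent linear functions on $Z$, and squaring permutes $\F$. Their coefficients are the diagonal entries of the $M_k$ with $k$ even. Thus $\sum_{x \in Z}\psi(Q(x))$ equals $|Z|$ if every $M_k(Q)$ has zero diagonal, and equals $0$ otherwise.

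Combining \eqref{gauss} with 1) and 2), we obtain
\[ q^{|\lambda|/2}\sum_{Q \in \NC}\e(Q)=\sum_{Q \in \NC}\sum_{x \in Z}\psi(Q(x))=|Z|\,N. \qedhere \]
\end{proof}

\subsection{Main result}
Write
\[ P(\lambda)=\prod_i(1-q^{-2})(1-q^{-4})\cdots(1-q^{-2\lfloor m_i/2\rfloor}). \]
In view of Lemma \ref{orbit}, the following is \cite[Theorem 2.8]{FST}. It gives the sum and the difference of the proportions of unipotent elements of Jordan type $\lambda$ in $O^+_{2n}(q)$ and $O^-_{2n}(q)$, where $2n=|\lambda|$.

\begin{theorem} \label{unip}
Let $V$ be $(z-1)$-primary of type $\lambda$.
\begin{enumerate}
\item If $m_i$ is even for every odd $i$, then
\[ \Sigma(V)=\frac{q^{l(\lambda)}}{q^{\,n(\lambda)+|\lambda|/2+o(\lambda)/2}\,P(\lambda)}. \]
Otherwise $\Sigma(V)=0$.
\item If $m_i$ is even for every $i$, then
\[ \Delta(V)=\frac{1}{q^{\sum_i(\lambda_i')^2/2}\,P(\lambda)}. \]
Otherwise $\Delta(V)=0$.
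\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{test}, \ref{entries} and \ref{invert}, the number of nondegenerate invariant forms is $|\QC(V)|\prod_i\theta(m_i)$ if $m_i$ is even for every odd $i$, and is $0$ otherwise. By \eqref{squares} and \eqref{aut},
\[ |\Aut V|=q^{2n(\lambda)+|\lambda|}\,P(\lambda)\prod_i\theta(m_i). \]
Dividing, and using \eqref{size}, proves part 1.

The matrices $M_k$ with $k$ even have $l(\lambda)-o(\lambda)$ diagonal entries in all, so these vanish with probability $q^{o(\lambda)-l(\lambda)}$. Given this event, all the $M_k$ are independent uniform alternating matrices. So the number $N$ of Proposition \ref{sign} is $0$ if some $m_i$ is odd, and otherwise
\[ N=q^{o(\lambda)-l(\lambda)}\,|\QC(V)|\prod_i\theta(m_i). \]
In the latter case $\Delta(V)=q^{o(\lambda)/2-l(\lambda)}\,\Sigma(V)$, and part 2 follows from part 1 and \eqref{squares}.
\end{proof}

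{\it Remark:} The proof of Lemma \ref{coord} also shows that the invariant alternating forms on a unipotent module are exactly the forms \eqref{polar}, with only the values $f_a(1)$ left undetermined. So the proportion of unipotent elements of type $\lambda$ in $Sp_{2n}(q)$ is $q^{-l(\lambda)}\Sigma(V)$. This recovers the unipotent case of the formula of \cite{FG}, which was an input to \cite{FST}.

\section{Polynomials other than $z-1$} \label{other}

The results of this section go back to Wall \cite{Wa}; we prove them so that the argument is complete. For $\phi \neq z-1$, define as in \cite{FST}
\[ B(\phi,\lambda)=q^{\deg(\phi)\,c(\lambda)/2}\prod_i A(\phi,m_i), \]
where
\[ A(\phi,m)=\begin{cases} |U_m(q^{\deg(\phi)/2})| & \text{if } \phi=\phi^*, \\ |GL_m(q^{\deg(\phi)})|^{1/2} & \text{if } \phi \neq \phi^*, \end{cases} \]
and
\[ c(\lambda)=2\sum_{h<i}hm_hm_i+\sum_i(i-1)m_i^2=\sum_i(\lambda_i')^2-\sum_im_i^2. \]
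In this notation \eqref{aut} reads
\begin{equation} \label{aut2}
|\Aut V|=r^{c(\lambda)}\prod_i|GL_{m_i}(r)|, \qquad r=q^{\deg\phi}.
\end{equation}

Every finite $R$-module is the direct sum of its primary components $V_\phi$, whose types we denote by $\lambda_\phi$.

\begin{lemma} \label{factor}
We have
\[ \Sigma(V)=\prod_{\phi=\phi^*}\Sigma(V_\phi)\prod_{\{\phi,\phi^*\},\ \phi \neq \phi^*}\Sigma(V_\phi \oplus V_{\phi^*}), \]
and likewise for $\Delta$. If $\phi \neq \phi^*$, then $\Sigma(V_\phi \oplus V_{\phi^*})$ and $\Delta(V_\phi \oplus V_{\phi^*})$ both equal $1/(B(\phi,\lambda)B(\phi^*,\lambda))$ when $\lambda_\phi=\lambda_{\phi^*}=\lambda$, and both vanish when $\lambda_\phi \neq \lambda_{\phi^*}$.
\end{lemma}

\begin{proof}
Let $Q \in \QC(V)$ have polar form $\beta$. A large power $\phi^k$ kills $V_\phi$, while $\bar\phi^{\,k}$ is bijective on every component other than $V_{\phi^*}$. Since $\beta(\phi^kx,y)=\beta(x,\bar\phi^{\,k}y)$, the space $V_\phi$ is orthogonal to all these components. So the invariant forms on $V$ are the orthogonal sums of invariant forms on the summands listed in the statement. Both $\e$ and $|\Aut|$ are multiplicative over these summands, which proves the product formulas.

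Let $\phi \neq \phi^*$. For $x \in V_\phi$ we have $Q(gx+x)=\beta(gx,x)=0$. As $g+1$ is bijective on $V_\phi$, the form $Q$ vanishes on $V_\phi$, and similarly on $V_{\phi^*}$. Hence the nondegenerate invariant forms on $V_\phi \oplus V_{\phi^*}$ all have type $+$, and they correspond to the isomorphisms from $V_{\phi^*}$ to the contragredient of $V_\phi$. The contragredient is $\phi^*$-primary of type $\lambda_\phi$, because a matrix is similar to its transpose. There are thus $|\Aut V_{\phi^*}|$ such forms if $\lambda_\phi=\lambda_{\phi^*}=\lambda$, and none otherwise. In the first case $\Sigma=\Delta=1/|\Aut V_\phi|$, and \eqref{aut2} finishes the proof.
\end{proof}

\begin{lemma} \label{herm}
Let $\phi=\phi^* \neq z-1$, and let $V$ be $\phi$-primary of type $\lambda$. Then $\Sigma(V)=1/B(\phi,\lambda)$ and $\Delta(V)=(-1)^{|\lambda|}/B(\phi,\lambda)$.
\end{lemma}

\begin{proof}
1) Let $\deg\phi=2d$. The field $E=R/\pi R$ has order $q^{2d}$, and its subfield $E_0=R_0/\pi R_0$ has order $q^d$. Since $z \neq z^{-1}$ in $E$, the involution induces the nontrivial automorphism of $E$ over $E_0$. By Lemma \ref{coord} and \eqref{squares},
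\[ |\QC(V)|=q^{d|\lambda|+2dn(\lambda)}=q^{d\sum_i(\lambda_i')^2}. \]
For indices $a<b$ of parts equal to $k$, define $H_{aa} \in E_0$ and $H_{ab} \in E$ by
\[ f_a(\pi^{k-1}s)=\Tr_{E_0/\F}(H_{aa}s), \qquad f_{ab}(\pi^{k-1}x)=\Tr_{E/\F}(H_{ab}x) \]
for all $s \in R_0$ and $x \in R$, and put $H_{ba}=\overline{H_{ab}}$. Then \eqref{polar} gives
\[ \beta_k(x,y)=\Tr_{E/\F}\Big(\sum_{\lambda_a=\lambda_b=k}H_{ab}\,x_a\bar y_b\Big). \]
So $\beta_k$ is nondegenerate exactly when the Hermitian matrix $(H_{ab})$ is invertible. For uniform $Q$ these matrices are uniform, and independent as $k$ varies. Of the $q^{dm^2}$ Hermitian matrices of size $m$, the invertible ones form a single $GL_m(q^{2d})$-orbit with stabilizer $U_m(q^d)$ \cite{Ta}. By Lemma \ref{test}, the number of nondegenerate invariant forms is therefore
\[ q^{dc(\lambda)}\prod_i\frac{|GL_{m_i}(q^{2d})|}{|U_{m_i}(q^d)|}. \]
Dividing by \eqref{aut2} gives $\Sigma(V)=1/B(\phi,\lambda)$.

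2) It remains to show that each nondegenerate $Q \in \QC(V)$ has type $(-1)^{|\lambda|}$. Choose $\zeta_0 \in R$ whose image in $E^{\times}$ has order $q^d+1$. Then $\zeta_0\bar\zeta_0 \equiv \zeta_0^{q^d+1} \equiv 1 \pmod\pi$. Put $\zeta=\zeta_0^{2^j}$ with $2^j \geq \lambda_1$, so that
\[ \zeta\bar\zeta \equiv \zeta^{q^d+1} \equiv 1 \pmod{\pi^{\lambda_1}}. \]
By \eqref{form}, multiplication by $\zeta$ preserves $Q$. The image of $\zeta$ in $E^{\times}$ still has order $q^d+1$, as this number is odd. So $\zeta^i-1$ is bijective on $V$ for $1 \leq i \leq q^d$, and all orbits of $\zeta$ on $V \setminus \{0\}$ have size $q^d+1$. Now \eqref{gauss} gives
\[ \e(Q)\,q^{d|\lambda|} \equiv 1 \pmod{q^d+1}. \]
Since $q^d \equiv -1$ and $q^d+1>2$, we conclude that $\e(Q)=(-1)^{|\lambda|}$.
\end{proof}

\section{Cycle index} \label{cycleindex}

Let $x_{\phi,\lambda}$ be variables, with $x_{\phi,\emptyset}=1$, and put
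\[ Z^{\pm}=\sum_{n \geq 1}\frac{u^{2n}}{|O^{\pm}_{2n}(q)|}\sum_{g \in O^{\pm}_{2n}(q)}\prod_\phi x_{\phi,\lambda_\phi(g)}, \]
where the partitions $\lambda_\phi(g)$ describe the rational canonical form of $g$. We can now prove the main theorem of Fulman, Saxl and Tiep \cite[Theorem 4.1]{FST}.

\begin{theorem} \label{main}
For every power $q$ of $2$,
\begin{align*}
1+Z^++Z^-={}&\Bigg(\sum_{\substack{\lambda \\ i \text{ odd} \Rightarrow m_i \text{ even}}}\frac{x_{z-1,\lambda}\,u^{|\lambda|}\,q^{l(\lambda)}}{q^{\,n(\lambda)+|\lambda|/2+o(\lambda)/2}\,P(\lambda)}\Bigg) \\
&\cdot\prod_{\substack{\phi=\phi^* \\ \phi \neq z-1}}\Bigg(\sum_\lambda\frac{x_{\phi,\lambda}\,u^{|\lambda|\deg\phi}}{B(\phi,\lambda)}\Bigg)
\prod_{\substack{\{\phi,\phi^*\} \\ \phi \neq \phi^*}}\Bigg(\sum_\lambda\frac{x_{\phi,\lambda}\,x_{\phi^*,\lambda}\,u^{2|\lambda|\deg\phi}}{B(\phi,\lambda)B(\phi^*,\lambda)}\Bigg)
\end{align*}
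and
\begin{align*}
1+Z^+-Z^-={}&\Bigg(\sum_{\substack{\lambda \\ \text{all } m_i \text{ even}}}\frac{x_{z-1,\lambda}\,u^{|\lambda|}}{q^{\sum_i(\lambda_i')^2/2}\,P(\lambda)}\Bigg) \\
&\cdot\prod_{\substack{\phi=\phi^* \\ \phi \neq z-1}}\Bigg(\sum_\lambda\frac{(-1)^{|\lambda|}x_{\phi,\lambda}\,u^{|\lambda|\deg\phi}}{B(\phi,\lambda)}\Bigg)
\prod_{\substack{\{\phi,\phi^*\} \\ \phi \neq \phi^*}}\Bigg(\sum_\lambda\frac{x_{\phi,\lambda}\,x_{\phi^*,\lambda}\,u^{2|\lambda|\deg\phi}}{B(\phi,\lambda)B(\phi^*,\lambda)}\Bigg).
\end{align*}
\end{theorem}

\begin{proof}
The zero module has $\Sigma=\Delta=1$, and a module of odd dimension has $\Sigma=\Delta=0$. So by Lemma \ref{orbit},
\[ 1+Z^++Z^-=\sum_V\Sigma(V)\,u^{\dim V}\prod_\phi x_{\phi,\lambda_\phi}, \]
where $V$ runs over the isomorphism classes of finite $R$-modules. The same holds for $1+Z^+-Z^-$ with $\Delta$ in place of $\Sigma$. Choosing $V$ means choosing the partitions $\lambda_\phi$ independently, almost all of them empty. By Lemma \ref{factor} each sum therefore factors over the sets $\{\phi,\phi^*\}$. The factors are given by Theorem \ref{unip} for $\phi=z-1$, by Lemma \ref{herm} for the other $\phi=\phi^*$, and by Lemma \ref{factor} for $\phi \neq \phi^*$.
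\end{proof}

{\it Remark:} As observed in \cite{FST}, the elements of $\Omega^{\pm}_{2n}(q)$ are those with $l(\lambda_{z-1})$ even. Keeping only these terms and doubling the coefficients of positive degree gives the cycle indices of $\Omega^{\pm}_{2n}(q)$.

\end{document}
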